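\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\G}{\mathcal{G}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\tth}{\bm{\theta}}
\newcommand{\ee}{\mathbf{e}_1}

\begin{document}

\title{Many-body dynamical topological order parameter and dynamical quantum phase transitions of interacting fermions in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that dynamical quantum phase transitions (DQPTs) in the quench dynamics of two-band topological systems survive weak interactions, in two and higher dimensions. Since interactions couple the momentum sectors, we replace momentum-space contours with loops of the boundary twist, and define a dynamical topological order parameter as the winding of the full many-body Loschmidt amplitude. Under a condition that holds whenever the first critical momentum is unique and regular, we prove that the rate function in the thermodynamic limit is non-analytic close to the free critical time. The winding changes there from exactly zero to an extensive value. Under a second condition, which allows for lattice symmetries, we prove that Fisher zeros accumulate on the real time axis. Both results hold for any translation-invariant, number-conserving interaction of finite range, and for all small couplings outside an exponentially small set. We apply them to the interacting Haldane and quantum anomalous Hall models.
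\end{abstract}

\maketitle

Topological phases of matter are valued for their robustness, and a natural test of any topological phenomenon is whether it persists when the particles interact. Far from equilibrium, a prominent such phenomenon is the dynamical quantum phase transition (DQPT) that follows a quench between topologically distinct bands~\cite{Dora15,BH16,Balatsky}. In two dimensions it has been observed with cold atoms, through the birth of vortices in momentum space~\cite{Weitenberg}.

A DQPT is a singularity in time of the rate function $g(t)$, the decay rate of the Loschmidt echo per unit volume~\cite{Heyl13}. The underlying mechanism is that complex-time zeros of the Loschmidt amplitude, or Fisher zeros, approach the real axis as the system grows. For two free bands in two dimensions, such zeros are guaranteed if the quench changes the absolute value of the Chern number~\cite{Dora15}. Qiu, Deng, Guo, and Yi~\cite{Qiu} characterized the resulting DQPTs by a dynamical topological order parameter (DTOP) and a reduced rate function, both defined on a closed contour in the Brillouin zone (BZ). A different winding number was proposed in Ref.~\cite{Dutta}. The theory has also been developed for more bands and for three dimensions~\cite{Balatsky,Mendl,Sedlmayr24,Sedlmayr26}.

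All of these works treat free fermions. For interacting systems, the evidence comes largely from numerics~\cite{Karrasch,Hagymasi,Peotta}, first-order perturbation theory~\cite{Kriel}, and the renormalization group for Ising models~\cite{Heyl15}. A DTOP built from correlation functions has been studied numerically in one dimension~\cite{Zache}, and cluster expansions rigorously exclude DQPTs at short times~\cite{Wild}. To our knowledge, it has not been proved that the DQPT of a two-dimensional topological band survives interactions of any fixed strength. There are two obstacles. The vortices make the propagator singular during an entire interval of time, and the amplitude is complex, so that no variational lower bound is available.

Here we give such a proof, and extend the DTOP of Ref.~\cite{Qiu} to interacting systems in any dimension $d\geq2$. An imaginary gauge field continues the early-time rate function analytically through the critical time. Subharmonicity in the coupling constant then shows that the true rate function departs from this continuation, without the need to sum any singular series. For symmetric models, where the gauge field does not help, a constraint of the Lieb-Schultz-Mattis type forces Fisher zeros onto the real axis.

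{\it Interacting quenches:---}
We consider fermions on $\mathbb{Z}^d$ with two orbitals per unit cell and $q$ identical flavors. The initial and final Bloch Hamiltonians are $H^{\rm i,f}_\kk=\mathbf{h}^{\rm i,f}(\kk)\cdot\bm\sigma$, where $\mathbf{h}^{\rm i,f}$ are real, nowhere vanishing trigonometric polynomials. Let $P_\kk$ project onto the lower band of $H^{\rm i}_\kk$, and set $E_\kk=|\mathbf{h}^{\rm f}|$, $m_\kk=\hat{\mathbf{h}}^{\rm i}\cdot\hat{\mathbf{h}}^{\rm f}$, and $U_\kk(t)=e^{-iH^{\rm f}_\kk t}$. The free amplitude of one mode is
\begin{equation}
\G_\kk(t)={\rm tr}[P_\kk U_\kk(t)]=\cos E_\kk t+im_\kk\sin E_\kk t .\label{free}
\end{equation}
At real times it vanishes exactly when $\kk$ lies on $l_c=\{m_\kk=0\}$ and $E_\kk t$ is an odd multiple of $\pi/2$. The first vortices thus appear at $t_1$ and are gone after $t_2$, with
\begin{equation}
t_1=\frac{\pi}{2\max_{l_c}E_\kk},\qquad t_2=\frac{\pi}{2\min_{l_c}E_\kk}.
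\end{equation}
We denote by $K\subset l_c$ the set where the maximum is attained, and by $\rho$ the fraction of the BZ with $m_\kk<0$.

If $m_\kk$ does not take both signs, then $\hat{\mathbf h}^{\rm i}$ is homotopic to $\pm\hat{\mathbf h}^{\rm f}$. In two dimensions, Chern numbers with $|C^{\rm i}|\neq|C^{\rm f}|$ therefore guarantee $l_c\neq\emptyset$ and $0<\rho<1$~\cite{Dora15}.

Let $V$ and $W$ be Hermitian, translation-invariant interactions of finite range. Each is a sum of normal-ordered monomials with equal numbers of creation and annihilation operators, at most $p$ of each. On a torus of $L^d$ cells, we study
\begin{equation}
\G_L(t,\lambda,\tth)={\rm Tr}\big[\Pi\, e^{i\lambda W}e^{-it(H^{\rm f}+\lambda V)}e^{-i\lambda W}\big],\label{amp}
\end{equation}
where $\Pi$ projects onto the Slater determinant that fills the initial lower band. The operator $W$ allows for a correlated initial state, and may be zero.

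The boundary twist $\tth$ enters as a uniform vector potential $\mathbf A=\tth/L$. It replaces $\kk$ by $\kk+\mathbf A$ in $P_\kk$ and $H^{\rm f}_\kk$, and multiplies each monomial $c^\dagger_{\mathbf x_1}\cdots c^\dagger_{\mathbf x_j}c_{\mathbf x'_1}\cdots c_{\mathbf x'_j}$ by $\exp[i\mathbf A\cdot\sum_l(\mathbf x'_l-\mathbf x_l)]$. Then $\G_L$ is entire in $t$ and $\lambda$, $2\pi$-periodic in each $\theta_j$, and analytic in $\mathbf A$ in a strip independent of $L$. Without interactions, $\G_L=\prod_\kk\G_{\kk+\mathbf A}^{\,q}$. We write
\begin{equation}
u_L=L^{-d}\ln|\G_L|,\qquad g(t)=\liminf_{L\to\infty}\,[-2u_L(t,\lambda,0)],
\end{equation}
so that $g$ is the usual rate function wherever the limit exists. Integrals over $\kk$ and $\tth$ denote normalized averages, and $C,c>0$ denote constants independent of $L$.

{\it DTOP and the rate function:---}
We write $\tth=(\theta_1,\tth_\perp)$ and define
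\begin{align}
w(t,\tth_\perp)&=\frac{1}{2\pi i}\int_0^{2\pi}\frac{\partial_{\theta_1}\G_L}{\G_L}\,d\theta_1,\nonumber\\
\nu_L(t)&=L^{1-d}\int w(t,\tth_\perp)\,d\tth_\perp .\label{dtop}
\end{align}
If $\G_L$ vanishes on the loop, we take ${\rm Im}\,\theta_1\to0^-$. The integer $w$ is the analog for the Loschmidt amplitude of the flux winding numbers of non-Hermitian physics~\cite{Gong,Kawabata}. Twists have also been used to reach exact Loschmidt zeros in finite free systems~\cite{Zeng}.

As $\theta_1$ advances by $2\pi$, the allowed momenta sweep out the $L^{d-1}$ closed contours of constant $\kk_\perp$. At $\lambda=0$, $w$ is therefore $q$ times the sum of the winding numbers of Ref.~\cite{Qiu} over these contours. Unlike those winding numbers, Eq.~(\ref{dtop}) remains defined for $\lambda\neq0$.

We use one of two conditions on the free quench.

(A) The set $K$ is nonempty, and the vectors $\nabla m_\kk$ with $\kk\in K$ lie in an open half-space.

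(B) The number $q\rho$ is not an integer, and $t_2<3t_1$.

Condition (A) can fail for nonempty $l_c$ only if the maximum of $E_\kk$ is attained at several points, or at a singular point of $l_c$. When it holds, we choose the lattice basis so that $\partial_{k_1}m_\kk>0$ on $K$. This is possible because the admissible directions form an open cone, and a change of basis leaves the $L^d$ torus unchanged.

We say that a statement holds for {\it most small} $\lambda$ if it holds for all real $|\lambda|<\lambda_0$ outside a set $X$ whose Lebesgue measure obeys
\begin{equation}
|X\cap[-r,r]|\leq e^{-c\,r^{-\alpha}}\quad(r\leq\lambda_0),\qquad\alpha=\frac1{2p+1},\label{most}
\end{equation}
for some $\lambda_0,c>0$. Two-body interactions have $\alpha=1/5$.

{\bf Theorem 1.} {\it Assume (A), and fix a sufficiently small $\epsilon>0$.}

{\it (i) For all small real $\lambda$, the rate function exists as a limit and is real analytic on $[0,t_1-\epsilon]$. On this interval $\nu_L(t)=0$ for all large $L$.}

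{\it (ii) For most small $\lambda$, $g$ is not real analytic on $[0,t_1+\epsilon]$. Moreover, the average of $\nu_L$ over $[t_1,t_1+\epsilon]$ is at most $-c_0$ for arbitrarily large $L$, where $c_0>0$ is independent of $\lambda$ and $L$.}

{\bf Theorem 2.} {\it Assume (B), and fix $\epsilon>0$. For most small $\lambda$, there are sizes $L_j\to\infty$ and zeros of $\G_{L_j}(t,\lambda,0)$ that converge to a real time in $[t_1-\epsilon,t_2+\epsilon]$.}

In both theorems $\lambda$ is held fixed as $L\to\infty$. The proofs rest on two lemmas, one valid in the absence of vortices and one in their presence.

{\it Expansion in the absence of vortices:---}
We expand Eq.~(\ref{amp}) in $\lambda$ and order the vertices by a parameter $s\in[0,3]$. On the three successive unit intervals, the vertex is $-i\lambda W$, $-i\lambda tV$, $i\lambda W$, and the physical time is $t_s=0$, $(s-1)t$, $t$. By Wick's theorem between Slater determinants~\cite{Balian}, each term is $\G_L(t,0,\tth)$ times a determinant of the covariance
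\begin{align}
&\mathcal C(\mathbf x,s;\mathbf x',s')=L^{-d}\sum_\kk e^{i\kk\cdot(\mathbf x-\mathbf x')}\hat{\mathcal C}_{\kk+\mathbf A}(s,s'),\nonumber\\
&\hat{\mathcal C}_\kk=1_{s>s'}U_\kk(t_s-t_{s'})-\frac{U_\kk(t_s)P_\kk U_\kk(t-t_{s'})}{\G_\kk(t)} .\label{cov}
\end{align}
It is a matrix in the orbitals and is diagonal in flavor. For complex $\mathbf A$ this follows by analyticity.

We need two known results. The first is the determinant bound of Pedra and Salmhofer~\cite{PS}. Suppose that $\mathcal C_{\xi\xi'}=1_{s>s'}\langle a_\xi,b_{\xi'}\rangle+\langle a'_\xi,b'_{\xi'}\rangle$, with vectors of norm at most $\gamma$. Then every $N\times N$ matrix $\langle e_i,e'_j\rangle\mathcal C_{\xi_i\xi'_j}$, with unit vectors $e_i,e'_j$, has a determinant of modulus at most $(2\gamma)^{2N}$.

Equation~(\ref{cov}) has this form, with vectors indexed by momentum, orbital, and flavor. For bounded $t$, and with all denominators of modulus at least $\kappa\in(0,1]$, we obtain
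\begin{equation}
|\det\nolimits_{N\times N}|\leq(C/\kappa)^N .\label{det}
\end{equation}
The denominators may here be arbitrary complex numbers, one for each momentum and flavor.

The second is the tree formula~\cite{Lesniewski,GM}. It writes the truncated expectation of $n$ even monomials as a sum over spanning trees of Wick lines. Each term is, up to a sign, the product of the covariances on the tree times an average of determinants of the above type in the remaining fields. For monomials of bounded degree there are at most $C^nn!$ trees.

{\bf Lemma 1.} {\it Let $T\subset\mathbb C$ be compact and let $y$ be real, with $iy\ee$ in the strip of analyticity. Suppose that $\G_{\kk+iy\ee}(t)\neq0$ for all real $\kk$ and all $t\in T$. Then there is a function $f_y(t,\lambda)$, analytic for $t$ near $T$ and small complex $\lambda$, with $|f_y|\leq C|\lambda|$, such that}
\begin{equation}
\frac{\G_L(t,\lambda,\tth+iLy\ee)}{\G_L(t,0,\tth+iLy\ee)}=e^{L^df_y(t,\lambda)+O(e^{-c\sqrt L})}\label{cluster}
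\end{equation}
{\it uniformly in real $\tth$. If the hypothesis holds for every value between $y$ and $0$, then $f_y=f_0$.}

{\it Proof.} The function $\hat{\mathcal C}_{\kk+\mathbf A}$ is analytic and bounded in a strip around real $\kk$. Its Fourier transform on $\mathbb Z^d$ therefore decays exponentially, and $\mathcal C$ is the periodization of that transform. The vertex factors are bounded, because the interactions have finite range and conserve particle number.

The tree formula and Eq.~(\ref{det}) now bound the $n$th order of the logarithm of the left side of Eq.~(\ref{cluster}) by $L^d(C|\lambda|)^n$. The series converges for $C|\lambda|\leq1/2$, and the orders $n>\sqrt L$ contribute $O(e^{-c\sqrt L})$.

The orders $n\leq\sqrt L$ contain $e^{O(\sqrt L\ln L)}$ connected Feynman diagrams. Each equals $L^d$ times its value on $\mathbb Z^d$, plus terms in which a cycle of lines winds around the torus. The lines of such a cycle have total length at least $L-Cn$, so these terms sum to $O(e^{-cL})$. This proves Eq.~(\ref{cluster}), with $f_y$ the series on $\mathbb Z^d$.

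On $\mathbb Z^d$, a real shift of $\mathbf A$ multiplies each line by a phase, and these phases cancel the change of the vertex factors. Thus $f_y$ is independent of $\tth$. By Cauchy's theorem, the same cancellation occurs for an imaginary shift that meets no zero of $\G_\kk$. $\square$

{\it Bounds in the presence of vortices:---}
When $\G_\kk$ has zeros, the bounds above no longer give a radius of convergence independent of $L$. Nevertheless, the rate function stays close to its free value for most couplings.

{\bf Lemma 2.} {\it Let $\omega$ be a probability measure on pairs $(t,\tth)$ with $\tth$ real and $t$ bounded. Suppose that ${\rm Re}\,t$ is uniform on an interval, and independent of $({\rm Im}\,t,\tth)$. For $\tau>0$, let $X_L$ be the set of real $\lambda$ for which}
\begin{equation}
\int|u_L(t,\lambda,\tth)-u_L(t,0,\tth)|\,d\omega>\tau .\label{close}
\end{equation}
{\it Then $X_L$ obeys Eq.~(\ref{most}), with constants independent of $L$.}

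{\it Proof.} We first bound $u_L$ from above. Replace each denominator in Eq.~(\ref{cov}) by an independent variable $z_j$, where $j$ labels momentum and flavor. Since $P_\kk$ has rank one, any Wick determinant is affine in each $1/z_j$. Its product with $\prod_jz_j$ is thus a polynomial, whose value at $z_j=\G_j(t)$ is the corresponding term of $\G_L$.

By the maximum principle, this value is bounded by the maximum over $|z_j|=|\G_j|+\kappa$, where Eq.~(\ref{det}) applies. At order $n$ there are at most $(CL^d)^n$ choices of monomials, a factor $1/n!$, and determinants of size $N\leq pn$. Summing over $n$ gives, for all complex $\lambda$,
\begin{equation}
|\G_L(t,\lambda,\tth)|\leq e^{C|\lambda|\kappa^{-p}L^d}\prod_j\big(|\G_j(t)|+\kappa\big).\label{upper}
\end{equation}

Taking the real part of Eq.~(\ref{free}) yields
\begin{equation}
|\G_\kk(x+iy)|\geq e^{-E_\kk|y|}\,|\cos E_\kk x| .\label{cos}
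\end{equation}
With $\ln(1+a)\leq\sqrt a$, the $\omega$ average of $\ln(1+\kappa/|\G_j|)$ is therefore at most $C\sqrt\kappa$. Let $\delta u=u_L(t,\lambda,\tth)-u_L(t,0,\tth)$, and choose $\kappa=r^{2\alpha}$. For $|\lambda|\leq2r$, Eq.~(\ref{upper}) then gives
\begin{equation}
\int\max(\delta u,0)\,d\omega\leq M,\qquad M=Cr^\alpha .\label{plus}
\end{equation}

For the lower bound we use subharmonicity, in the spirit of Herman~\cite{Herman}, through a form of Cartan's estimate~\cite{Levin}. Since $\G_L$ is entire in $\lambda$, the function
\begin{equation}
v(z)=\int\delta u\big|_{\lambda=rz}\,d\omega-M
\end{equation}
is subharmonic. It satisfies $v\leq0$ for $|z|\leq2$, and $v(0)=-M$. In this disc, the Riesz representation expresses $-v$ as a nonnegative harmonic function plus the Green potential of a measure $\mu\geq0$.

Evaluating at $z=0$ shows that $\mu$ has mass at most $M/\ln(4/3)<4M$ in $|\zeta|<3/2$. We apply Harnack's inequality to the harmonic function and to the potential of the remaining mass. For $|z|\leq1$ this gives
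\begin{equation}
-v(z)\leq5M+\int_{|\zeta|<3/2}\ln\frac{3}{|z-\zeta|}\,d\mu(\zeta).
\end{equation}
By Jensen's inequality and $\int_{-1}^1|z-\zeta|^{-1/2}dz\leq4$, we find $\int_{-1}^1e^{-v/8M}dz\leq13$.

Finally, Eq.~(\ref{plus}) implies $\int|\delta u|\,d\omega\leq M-v$. Markov's inequality gives $|X_L\cap[-r,r]|\leq15r\,e^{-\tau/8M}$, as required. $\square$

Let $X$ consist of the couplings that belong to $X_L$ for all but finitely many $L$. By Fatou's lemma, $X$ obeys Eq.~(\ref{most}) as well. Hence, for most small $\lambda$, the integral in Eq.~(\ref{close}) is at most $\tau$ for infinitely many $L$. Taking unions of the sets $X_L$ gives the same conclusion for two measures simultaneously.

We also set $u_\infty(t)=q\int\ln|\G_\kk(t)|\,d\kk$. By Eq.~(\ref{cos}), integrals of $\ln|\G_\kk|$ over ${\rm Re}\,t$ are continuous in $\kk$ and ${\rm Im}\,t$. Such integrals of $u_L(t,0,0)$ are then Riemann sums, and converge to those of $u_\infty$.

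{\it Non-analyticity of the rate function:---}
We now prove Theorem 1. For $t\in[0,t_1-\epsilon]$, Lemma 1 applies with $y=0$ and gives $u_L\to u_\infty+{\rm Re}f_0$, which is real analytic. It also shows that $\G_L\neq0$ for all real $\tth$ throughout this interval. Since $\G_L=1$ at $t=0$, the winding $w$ vanishes. This proves (i).

To pass through $t_1$, we use an imaginary vector potential, as introduced by Hatano and Nelson~\cite{HN}. We must first locate the zeros of $\G_\kk$ at complex $k_1$.

Near a point of $K$, the set $l_c$ is a graph $k_1=\xi(\kk_\perp)$. Let $e(\kk_\perp)\leq\pi/2t_1$ be the value of $E_\kk$ on this graph. For $t$ near $t_1$, the zeros of $\G_\kk$ are those of $Z=\cot E_\kk t+im_\kk$. By (A), ${\rm Im}\,\partial_{k_1}Z>0$ there, so there is locally a unique root $k_1=\zeta(\kk_\perp,t)$.

Because $Z=\cot et$ at $k_1=\xi$, the root obeys $\cot et+(\zeta-\xi)D=0$. Here $D$ is the mean of $\partial_{k_1}Z$ on the segment from $\xi$ to $\zeta$. Consequently
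\begin{equation}
{\rm Im}\,\zeta=\frac{{\rm Im}\,D}{|D|^2}\cot et ,\label{root}
\end{equation}
where the prefactor lies between two positive constants.

At $t=t_1$ the real zeros of $\G_\kk$ are exactly the points of $K$. By compactness, there is an $\eta>0$ such that, for $t$ near $t_1$, every zero with $|{\rm Im}\,k_1|\leq\eta$ and real $\kk_\perp$ is one of these roots. We also have $\cot et\geq\cot(\pi t/2t_1)$, with equality on $K$. For small enough $\epsilon$, Eq.~(\ref{root}) thus has three consequences.

(a) For $t_1-2\epsilon\leq t<t_1$, there is no zero with $-\eta\leq{\rm Im}\,k_1\leq0$.

(b) For $t_1-2\epsilon\leq t\leq t_1+\epsilon$, there is no zero with ${\rm Im}\,k_1=-\eta$.

(c) For $t_1<t\leq t_1+\epsilon$, there is a zero with $-\eta<{\rm Im}\,k_1<0$ for an open set of $\kk_\perp$.

By (b) and Lemma 1, $u_L(t,\lambda,\tth-iL\eta\ee)$ converges uniformly to the real-analytic function
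\begin{equation}
R(t,\lambda)=q\int\ln|\G_{\kk-i\eta\ee}(t)|\,d\kk+{\rm Re}f_{-\eta}(t,\lambda)
\end{equation}
on $[t_1-2\epsilon,t_1+\epsilon]$. By (a) and (b), the loop ${\rm Im}\,k_1=-\eta$ can be deformed to a real loop at $t=0$ without meeting a zero. Hence $\G_\kk$ has no winding on it, and Jensen's formula gives
\begin{equation}
u_\infty(t)-R(t,0)=q\int d\kk_\perp\!\!\sum_{-\eta<{\rm Im}\zeta<0}\!\!|{\rm Im}\,\zeta| .\label{jensen}
\end{equation}

On $[t_1-2\epsilon,t_1-\epsilon]$ the right side vanishes, and $f_{-\eta}=f_0$ by (a) and Lemma 1. Therefore $g=-2R$ on this interval. In other words, $-2R$ is the analytic continuation of the interacting rate function up to $t_1+\epsilon$.

Let a bar denote the average over $I=[t_1,t_1+\epsilon]$. By (c), the average of Eq.~(\ref{jensen}) is a positive number, which we call $4\tau$. We take $\lambda$ so small that $|f_{-\eta}|\leq\tau$. We then apply Lemma 2 with $t$ uniform on $I$, once with $\tth=0$ and once with $\tth$ uniform. For most small $\lambda$ there are infinitely many $L$ for which both
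\begin{align}
\overline{u_L(t,\lambda,0)}&\geq\overline R+2\tau-o(1),\label{gap1}\\
\overline{\textstyle\int u_L(t,\lambda,\tth)\,d\tth}&\geq\overline R+2\tau-o(1).\label{gap2}
\end{align}

Unitarity gives $u_L\leq0$, so Fatou's lemma and Eq.~(\ref{gap1}) yield $\overline g\leq-2\overline R-4\tau$. If $g$ were real analytic on $[0,t_1+\epsilon]$, it would equal $-2R$ on $I$. This contradiction proves the first claim in (ii).

For the DTOP, consider the average of $\ln|\G_L(t,\lambda,\tth+iLy\ee)|$ over $\theta_1$. By Jensen's formula it is convex in $y$, with left derivative $-Lw$ at $y=0$. This is the convexity of the Ronkin function, familiar from dimer models~\cite{KOS}. Comparing $y=0$ with $y=-\eta$ and averaging over $\tth_\perp$, we get
\begin{equation}
-\eta\,\nu_L(t)\geq\int u_L(t,\lambda,\tth)\,d\tth-R(t,\lambda)-o(1).
\end{equation}
With Eq.~(\ref{gap2}), this gives $\overline{\nu_L}\leq-\tau/\eta$ for arbitrarily large $L$, which completes the proof. $\square$

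{\it Fisher zeros of symmetric models:---}
Rotation symmetry creates several vortex pairs at once, and no single gauge field avoids them all. To prove Theorem 2, we instead follow the phase of $\G_L$ to a time $t_*\in(t_2,3t_1)$, at which there are no vortices.

Under (B), $m_\kk$ is analytic and nonconstant, so $l_c$ has measure zero. For $\kk\notin l_c$, let $\phi_\kk(t)$ be the phase of $\G_\kk$, continued from $\phi_\kk(0)=0$. As $\kk$ approaches $l_c$, $\phi_\kk(t_*)$ tends to $\pi$ on the side $m_\kk>0$ and to $-\pi$ on the side $m_\kk<0$. Hence
\begin{equation}
{\rm Im}\ln\G_\kk(t)=\phi_\kk(t)+2\pi\,1_{m_\kk<0}\label{branch}
\end{equation}
defines a single-valued logarithm on the BZ for $t$ near $t_*$. Near $t=0$ we use the principal branch.

Choose $a>0$ such that these logarithms are analytic on the closed discs $B_0$ and $B_*$ of radius $2a$ around $0$ and $t_*$. On both discs, set $F(t,\lambda)=q\int\ln\G_\kk\,d\kk+f_0$.

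Fix $\delta\in(0,a)$. Suppose that neither $\G_L$ nor $\G_{L+1}$, at $\tth=0$, has a zero within distance $\delta$ of $[0,t_*]$. We continue $\ln\G_L$ from $B_0$ along this interval. Riemann sums of periodic analytic functions converge exponentially, so Lemma 1 gives
\begin{equation}
\ln\G_L=O(e^{-c\sqrt L})+\begin{cases}L^dF&\text{on }B_0,\\ L^dF+2\pi i\,n_L&\text{on }B_*,\end{cases}\label{nL}
\end{equation}
with an integer $n_L$, and likewise for $L+1$. We show that $n_L/L^d$ must be an integer, and also that it must be close to $-q\rho$.

The first step uses the principle, known from Barvinok's interpolation method~\cite{Barvinok}, that local information propagates through a zero-free region. We have ${\rm Re}\ln\G_L\leq CL^d$ on bounded sets. The Borel-Carath\'eodory inequality then gives $|\ln\G_L|\leq C_\delta L^d$ within distance $\delta/2$ of $[0,t_*]$. In this domain, the analytic function
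\begin{equation}
(L+1)^{-d}\ln\G_{L+1}-L^{-d}\ln\G_L
\end{equation}
is uniformly bounded, and it is $O(e^{-c\sqrt L})$ on a disc around $0$. By the two-constants theorem~\cite{Ransford}, it is $O(e^{-c_\delta\sqrt L})$ at $t_*$.

The fractions $n_{L+1}/(L+1)^d$ and $n_L/L^d$ therefore differ by less than $[L(L+1)]^{-d}$ for large $L$, so they are equal. Their denominators are coprime, and hence
\begin{equation}
n_L/L^d\in\mathbb Z .\label{LSM}
\end{equation}
This resembles the Lieb-Schultz-Mattis constraint~\cite{LSM,Oshikawa}, with a zero-free region in the role of the energy gap.

For the second step, take a smooth $\chi\geq0$ that is supported in $(-a,t_*+a)$ and equals $1$ on $[0,t_*]$. For $|y|\leq a$, define
\begin{equation}
S_L(y)=\int\chi(x)\,u_L(x+iy,\lambda,0)\,dx ,
\end{equation}
and define $S_\infty$ in the same way from $u_\infty$.

Subharmonicity in $t$ implies $S_L''\geq-\int\chi''u_L\,dx$ as distributions. The right side involves only times in $B_0\cup B_*$, where $u_L$ is uniformly bounded. There is thus a constant $\beta$, independent of large $L$ and small $\lambda$, such that $S_L+\beta y^2$ is convex. The same holds for $S_\infty$, and uniformly for the contribution of each $\kk$ to it.

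The Cauchy-Riemann equations and an integration by parts give $S_L'(0)=L^{-d}\int\chi'\,{\rm Im}\ln\G_L\,dx$. From Eqs.~(\ref{nL}) and (\ref{branch}), we obtain
\begin{align}
S_L'(0)&=\int\chi'\,{\rm Im}F(x,\lambda)\,dx-2\pi n_L/L^d+o(1),\nonumber\\
S_\infty'(0)&=\int\chi'\,{\rm Im}F(x,0)\,dx+2\pi q\rho .\label{slopes}
\end{align}
In the second line we differentiated under the $\kk$ integral. This is allowed because the integrands are uniformly bounded and convex up to $\beta y^2$, hence uniformly Lipschitz near $y=0$.

If convex functions converge in $L^1$, their slopes converge at every interior point where the limit is differentiable. There is therefore a $\tau'>0$, independent of $\delta$, such that $\int|S_L-S_\infty|\,dy\leq\tau'$ implies
\begin{equation}
|S_L'(0)-S_\infty'(0)|\leq\pi\,{\rm dist}(q\rho,\mathbb Z).
\end{equation}
We apply Lemma 2 with $t$ uniform on the rectangle $[-a,t_*+a]+i[-a,a]$ and $\tth=0$. For most small $\lambda$, it provides this $L^1$ bound for infinitely many $L$. For these sizes, Eq.~(\ref{slopes}) gives
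\begin{equation}
|n_L/L^d+q\rho|\leq\tfrac12{\rm dist}(q\rho,\mathbb Z)+O(\lambda)+o(1),
\end{equation}
which contradicts Eq.~(\ref{LSM}) for small $\lambda$ and large $L$.

So for every $\delta$, there are arbitrarily large tori with a zero within distance $\delta$ of $[0,t_*]$. Lemma 1 excludes accumulation points in $[0,t_*]$ outside $[t_1-\epsilon,t_2+\epsilon]$. This proves Theorem 2. $\square$

{\it Haldane honeycomb model:---}
As a first example, we take the quench of the Haldane model~\cite{Haldane} studied in Ref.~\cite{Qiu}, from a trivial band into one with $|C^{\rm f}|=1$. The change of topology ensures $0<\rho<1$. The critical times reported there are $t_1\approx0.22$ and $t_2\approx0.39$, in units of the inverse next-nearest-neighbor hopping. Thus (B) holds for spinless fermions.

By Theorem 2, Fisher zeros still reach the real axis when a nearest-neighbor repulsion is added, for most small strengths. For the spinful Haldane-Hubbard model, the same holds provided $\rho\neq1/2$. The threefold rotation symmetry excludes (A) in this example.

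{\it Quantum anomalous Hall model:---}
For the quantum anomalous Hall quench of Ref.~\cite{Qiu}, the reported times $t_1\approx1.31$ and $t_2\approx1.53$ again satisfy (B) with $q=1$. An arbitrarily weak in-plane Zeeman field $b$ gives an example of Theorem 1. We take $\mathbf h^{\rm i}=(0,0,1)$ and
\begin{align}
h^{\rm f}_1&=2t_{\rm so}\sin k_y,\qquad h^{\rm f}_2=2t_{\rm so}\sin k_x+b,\nonumber\\
h^{\rm f}_3&=m_z-2t_0(\cos k_x+\cos k_y).
\end{align}
Here $t_{\rm so}>0$, $0<m_z<4t_0$, and $b>0$ is small enough to keep the gap open, so that $C^{\rm i}=0$ and $|C^{\rm f}|=1$.

The curve $l_c$ is $h_3^{\rm f}=0$, which is symmetric under $k_x\to-k_x$ and avoids $k_x=\pm\pi$. On it,
\begin{equation}
E_\kk^2=4t_{\rm so}^2\sin^2k_y+(2t_{\rm so}\sin k_x+b)^2 .
\end{equation}
A maximum cannot have $k_x<0$, since reflection would increase $E_\kk$. Nor can it have $k_x=0$, where $dE_\kk^2/dk_x=4t_{\rm so}b$ along $l_c$. Therefore $\partial_{k_x}m_\kk=2t_0\sin k_x/E_\kk>0$ on $K$, and (A) holds. For any interaction of the form considered here and most small strengths, this model has a non-analytic rate function, accompanied by the onset of the DTOP.

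{\it Final remarks:---}
Our results show that neither the DQPT of a two-dimensional topological band nor its order parameter relies on decoupled momentum sectors. They also provide a DTOP in every dimension $d\geq2$, an extension anticipated for free systems in Ref.~\cite{Qiu}.

Several questions remain open. We expect the exceptional set of couplings to be empty, but have shown only that it is exponentially small. We have not determined the critical exponent, or proved that the thermodynamic limit exists while vortices are present; Theorem 1 holds whether or not it does. Under (B) alone, we establish the accumulation of Fisher zeros and not a singularity of $g$ on the real axis. Finally, our initial states are filled bands dressed by $e^{-i\lambda W}$, and it would be desirable to treat exact ground states of $H^{\rm i}+\lambda V$ as well.

\begin{thebibliography}{99}
\bibitem{Dora15} S. Vajna and B. D\'ora, Phys. Rev. B {\bf 91}, 155127 (2015).
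\bibitem{BH16} J. C. Budich and M. Heyl, Phys. Rev. B {\bf 93}, 085416 (2016).
\bibitem{Balatsky} Z. Huang and A. V. Balatsky, Phys. Rev. Lett. {\bf 117}, 086802 (2016).
\bibitem{Weitenberg} N. Fl\"aschner {\it et al.}, Nat. Phys. {\bf 14}, 265 (2018).
\bibitem{Heyl13} M. Heyl, A. Polkovnikov, and S. Kehrein, Phys. Rev. Lett. {\bf 110}, 135704 (2013).
\bibitem{Qiu} X. Qiu, T.-S. Deng, G.-C. Guo, and W. Yi, arXiv:1804.09032.
\bibitem{Dutta} U. Bhattacharya and A. Dutta, Phys. Rev. B {\bf 96}, 014302 (2017).
\bibitem{Mendl} C. B. Mendl and J. C. Budich, arXiv:1909.01402.
\bibitem{Sedlmayr24} T. Mas{\l}owski and N. Sedlmayr, Phys. Rev. B {\bf 110}, 224302 (2024).
\bibitem{Sedlmayr26} T. Mas{\l}owski and N. Sedlmayr, arXiv:2606.10731.
\bibitem{Karrasch} C. Karrasch and D. Schuricht, Phys. Rev. B {\bf 87}, 195104 (2013).
\bibitem{Hagymasi} I. Hagym\'asi, C. Hubig, \"O. Legeza, and U. Schollw\"ock, Phys. Rev. Lett. {\bf 122}, 250601 (2019).
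\bibitem{Peotta} S. Peotta, F. Brange, A. Deger, T. Ojanen, and C. Flindt, Phys. Rev. X {\bf 11}, 041018 (2021).
\bibitem{Kriel} J. N. Kriel, C. Karrasch, and S. Kehrein, Phys. Rev. B {\bf 90}, 125106 (2014).
\bibitem{Heyl15} M. Heyl, Phys. Rev. Lett. {\bf 115}, 140602 (2015).
\bibitem{Zache} T. V. Zache, N. Mueller, J. T. Schneider, F. Jendrzejewski, J. Berges, and P. Hauke, Phys. Rev. Lett. {\bf 122}, 050403 (2019).
\bibitem{Wild} D. S. Wild and \'A. M. Alhambra, PRX Quantum {\bf 4}, 020340 (2023).
\bibitem{Gong} Z. Gong {\it et al.}, Phys. Rev. X {\bf 8}, 031079 (2018).
\bibitem{Kawabata} K. Kawabata, K. Shiozaki, and S. Ryu, Phys. Rev. B {\bf 105}, 165137 (2022).
\bibitem{Zeng} Y. Zeng, B. Zhou, and S. Chen, Phys. Rev. B {\bf 107}, 134302 (2023).
\bibitem{Balian} R. Balian and E. Br\'ezin, Nuovo Cimento B {\bf 64}, 37 (1969).
\bibitem{PS} W. A. de S. Pedra and M. Salmhofer, Commun. Math. Phys. {\bf 282}, 797 (2008).
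\bibitem{Lesniewski} A. Lesniewski, Commun. Math. Phys. {\bf 108}, 437 (1987).
\bibitem{GM} G. Gentile and V. Mastropietro, Phys. Rep. {\bf 352}, 273 (2001).
\bibitem{Herman} M. R. Herman, Comment. Math. Helv. {\bf 58}, 453 (1983).
\bibitem{Levin} B. Ya. Levin, {\it Lectures on Entire Functions} (American Mathematical Society, 1996).
\bibitem{HN} N. Hatano and D. R. Nelson, Phys. Rev. Lett. {\bf 77}, 570 (1996).
\bibitem{KOS} R. Kenyon, A. Okounkov, and S. Sheffield, Ann. Math. {\bf 163}, 1019 (2006).
\bibitem{Barvinok} A. Barvinok, {\it Combinatorics and Complexity of Partition Functions} (Springer, 2016).
\bibitem{Ransford} T. Ransford, {\it Potential Theory in the Complex Plane} (Cambridge University Press, 1995).
\bibitem{LSM} E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) {\bf 16}, 407 (1961).
\bibitem{Oshikawa} M. Oshikawa, Phys. Rev. Lett. {\bf 84}, 1535 (2000).
\bibitem{Haldane} F. D. M. Haldane, Phys. Rev. Lett. {\bf 61}, 2015 (1988).
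\end{thebibliography}

\end{document}
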